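\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{{\mathrm T}}
\DeclareMathOperator{\tr}{tr}

\title{Complete monotonicity for spanning-tree polynomials\\
and determinants, from one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Scott and Sokal that characterizes
series-parallel graphs by the complete monotonicity of inverse powers of their
spanning-tree polynomials. The same argument gives their sharp theorems on
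determinants and quadratic forms. A Gaussian integral shows that adding a row
and column to a symmetric matrix raises the admissible exponents by $1/2$, and
the differential equations satisfied by this integral allow the step to be
reversed. No use is made of Gindikin's theorem, Riesz distributions, the Cayley
identity or the Bernstein--Hausdorff--Widder--Choquet theorem. The converse for
graphs comes out in a stronger form: nonnegativity of the Taylor coefficients
at one point is enough.
\end{abstract}

\section{Introduction}

In 1933 Szeg\H{o} \cite{Szego}, prompted by a question of Friedrichs and Lewy
about the discrete wave equation, proved that
\begin{equation}\label{eq.szego}
  \Bigl(\sum_{i=1}^n\prod_{j\ne i}(1-y_j)\Bigr)^{-\beta}
\end{equation}
has nonnegative Taylor coefficients whenever $\beta\ge1/2$. Other approaches
were found by Kaluza \cite{Kaluza}, Askey and Gasper \cite{AG} and Straub
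\cite{Straub}. Scott and Sokal \cite{SS} recognized the polynomial in
\eqref{eq.szego} as counting the spanning trees of a cycle, and determined
exactly which graphs can replace the cycle. Along the way they solved the
related problem of Lewy and Askey.

The difficult part of their work is the proof that complete monotonicity
\emph{fails} outside the stated ranges, which they obtain from harmonic
analysis on symmetric cones. Our purpose is to replace that theory by a short
calculation with derivatives. We begin by stating the results to be proved.

\subsection{Series-parallel graphs}

Let $G$ be a finite connected graph with edge set $E$; loops and multiple edges
are permitted. Its spanning-tree polynomial is
$T_G(x)=\sum_T\prod_{e\in T}x_e$, where $T$ runs over the spanning trees. We
call $G$ \emph{series-parallel} if it can be built from one vertex by
repeatedly adding a loop, adding a pendant edge, doubling an edge or
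subdividing an edge. These are the connected graphs with no $K_4$ minor
\cite{Dirac,Duffin}.\footnote{This is the class characterized in
\cite[Section~7.4]{SS}. The definition given there starts from a forest, and
should be read as allowing pendant edges at every stage. Otherwise it would
omit the triangle with a pendant edge at each vertex.}
The main theorem is the following.

\begin{theorem}\label{thm.graphs}
Let $G$ be a connected graph.
\begin{itemize}
\item[(a)] If $G$ is series-parallel and $\beta\ge1/2$, then for every
$c\in(0,\infty)^E$ the Taylor coefficients of $T_G(c-y)^{-\beta}$ at $y=0$ are
nonnegative.
\item[(b)] If these coefficients are nonnegative for some
$\beta\in(0,1)\setminus\{\frac12\}$ and some $c\in(0,\infty)^E$, then $G$ is
series-parallel.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{SS}, except that the hypothesis of (b) is imposed
there for all $c$. The case $G=K_4$, $c=\one=(1,\dots,1)$ supplies the
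elementary proof asked for in \cite[Section~7.4, Remark~2]{SS}.

Throughout, a \emph{cone} is a nonempty open convex cone in a
finite-dimensional real vector space. A smooth function $f$ on a cone $C$ is
\emph{completely monotone} if $(-1)^kD_{v_1}\cdots D_{v_k}f\ge0$ on $C$ for all
$k\ge0$ and $v_1,\dots,v_k\in C$, where $D_v$ is the derivative in the
direction $v$. Thus (a) says that $T_G^{-\beta}$ is completely monotone on
$(0,\infty)^E$.

\subsection{Determinants and quadratic forms}

Let $V$ be a simple Euclidean Jordan algebra of rank $r$ and dimension
$r+\frac d2r(r-1)$, with determinant $\Delta$ and positive cone $\Omega$. The
main examples are the hermitian $r\times r$ matrices over $\R$, $\C$ and $\HH$,
for which $d=1,2,4$. In these examples $\Omega$ consists of the
positive-definite matrices, and $\Delta$ is the usual determinant (Moore's,
over $\HH$). Put
\[
  W_r=\bigl\{0,\tfrac d2,\dots,(r-1)\tfrac d2\bigr\}
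      \cup\bigl((r-1)\tfrac d2,\infty\bigr).
\]

\begin{theorem}[{\cite[Theorems~1.3 and 1.4]{SS}}]\label{thm.det}
If $\beta\in W_r$, then $\Delta^{-\beta}$ is completely monotone on $\Omega$.
If $\beta\in\R\setminus W_r$, it is completely monotone on no cone contained in
$\Omega$.
\end{theorem}

\begin{corollary}[{\cite[Theorem~1.2]{SS}}]\label{cor.det}
Let $B_1,\dots,B_n$ be positive-semidefinite hermitian $r\times r$ matrices
over $\R$, $\C$ or $\HH$, some linear combination of which is nonsingular. Then
$\Delta(\sum x_iB_i)^{-\beta}$ is completely monotone on $(0,\infty)^n$ for
every $\beta\in W_r$.
\end{corollary}

\begin{theorem}[{\cite[Theorem~1.9]{SS}}]\label{thm.quad}
Let $Q$ be a real quadratic form of inertia $(n_+,n_-,n_0)$, let $C$ be any
cone on which $Q>0$, and let $\beta\ne0$ be real. Then $Q^{-\beta}$ is
completely monotone on $C$ if and only if $n_+=1$, $\beta>0$ and
$\beta\ge(n_--1)/2$.
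\end{theorem}

For example, $\sum_{1\le i<j\le n}x_ix_j$ has inertia $(1,n-1,0)$, so its
threshold is $(n-2)/2$. The case $n=4$, $\beta=1$ settles the Lewy--Askey
problem.

\subsection{Discussion}

In \cite{SS} the converse statements for graphs and determinants are reached as
follows. The gamma integral of $\Omega$ is continued analytically in $\beta$,
so that $\Delta^{-\beta}$ becomes the Laplace transform of a Riesz
distribution. The Bernstein--Hausdorff--Widder--Choquet theorem, together with
uniqueness of the Laplace transform of distributions, shows that complete
monotonicity makes this distribution positive. Gindikin's theorem
\cite{Gindikin} then restricts $\beta$. Quadratic forms are treated separately,
using the classification of Lorentz-invariant measures and zeros in complex
tubes.

The simplest proof of Gindikin's theorem known to us is that of Shanbhag
\cite{Shanbhag} and Casalis and Letac \cite{CL}, as streamlined by Sokal
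\cite{Sokal}. It tests the measure against $\Delta$. For this one must know
that the measure is supported in $\overline\Omega$, and one needs the Cayley
identity for $\Delta(\partial)\Delta^{-\beta}$ or the equivalent recursion for
Riesz distributions. There is also a proof by Wishart processes in the real
case \cite{GMM}. The later papers \cite{KMS,Wei} on complete monotonicity quote
the determinantal converse, while Salazar \cite{Salazar} extends
Theorem~\ref{thm.graphs}(a) to graphs of bounded treewidth.

We instead test with \emph{squares}: we use only the inequalities
$(L^2f)(x)\ge0$, at a single point $x$, for differential operators $L$ with
constant coefficients. No measure has to be constructed, and no support
located. The converse then has three steps.
\begin{itemize}
\item[1.] Nonnegative Taylor coefficients imply these inequalities
(Lemma~\ref{lem.taylor}).
\item[2.] For $\beta>0$, the inequalities pass from rank $r$ and exponent
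$\beta$ to rank $r-1$ and exponent $\beta-d/2$
(Proposition~\ref{prop.border}).
\item[3.] They fail for negative exponents (Lemma~\ref{lem.variance}).
\end{itemize}
The Gaussian integral behind step~2 also gives all the direct statements. Apart
from calculus and linear algebra, the proof of Theorem~\ref{thm.graphs} uses
only Dirac's theorem on $K_4$ minors and the matrix-tree formula for $K_4$.

Several ingredients are borrowed. The substitution in step~1 comes from
Feller's proof of Bernstein's theorem \cite[Section~XIII.4]{Feller}. Testing
with nonnegative polynomials is Shanbhag's idea, and testing with squares is
the infinitesimal form of the positive-definiteness studied in
\cite{RV,Wallach}. The factorization used in step~2 is the Laplace transform of
one step of Bartlett's decomposition of a Wishart matrix \cite{Bartlett};
triangular decompositions of this kind also underlie \cite{Gindikin,Ishi}. The
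operators $\Box_i$ below are of the heat type familiar from Jacobi forms
\cite{EZ}. Finally, the proof of Theorem~\ref{thm.graphs}(a) in
\cite[Lemmas~3.7 and 3.9]{SS} is already short, and we only remove its appeal
to the representation theorem. What we have not found in the literature is the
use of the identity \eqref{eq.key} to undo Bartlett's step at a single point,
and the one-point form of Theorem~\ref{thm.graphs}(b).

\subsection{Plan of the paper}

Sections~\ref{sec.cm} and \ref{sec.border} contain the three steps just
described. Sections~\ref{sec.det}, \ref{sec.quad} and \ref{sec.graphs} apply
them to determinants, quadratic forms and graphs. A reader who wants only
Theorem~\ref{thm.graphs} can omit Sections~\ref{sec.det} and \ref{sec.quad}.

\section{Complete monotonicity and square-positivity}\label{sec.cm}

We shall work with one sufficient and one necessary condition for complete
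monotonicity.

Call $f$ a \emph{Laplace transform on the cone $C$} if
\[
  f(x)=\int e^{-\ell(x)}\,d\mu(\ell)<\infty\qquad(x\in C)
\]
for some positive measure $\mu$ on the set of linear forms that are nonnegative
on $C$. Since the integral converges on an open set, it may be differentiated
under the integral sign, and so $f$ is completely monotone. The property is
preserved by products, and by composition with a linear map that takes another
cone into $C$. For $\gamma\ge0$ the function $s^{-\gamma}$ is a Laplace
transform on $(0,\infty)$: this is trivial for $\gamma=0$ and is Euler's gamma
integral for $\gamma>0$.

\begin{definition}
A smooth function $f$ is \emph{square-positive at} $x$ if $(L^2f)(x)\ge0$ for
every differential operator $L$ with constant real coefficients.
\end{definition}

This notion does not depend on the choice of linear coordinates.

\begin{lemma}\label{lem.taylor}
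Let $f$ be real-analytic and homogeneous on $(0,\infty)^n$. Suppose that, for
one $c\in(0,\infty)^n$, the Taylor coefficients of $f(c-y)$ at $y=0$ are
nonnegative. Then $f$ is completely monotone on $(0,\infty)^n$, and
square-positive at each of its points.
\end{lemma}

\begin{proof}
Rescale the variables so that $c=\one$. Let $-h$ be the degree of $f$, and let
$\sum a_\alpha y^\alpha$ be the Taylor series of $f(\one-y)$. On the diagonal
$y=t\one$ it becomes the Taylor series of $(1-t)^{-h}f(\one)$, which converges
for $0\le t<1$. As $a_\alpha\ge0$, the series converges absolutely on
$(-1,1)^n$, and by analyticity its sum there is $f(\one-y)$. Hence, for
$\varepsilon>0$ and $x\in(0,\infty)^n$,
\[
  f_\varepsilon(x):=
  f\Bigl(\frac{1-e^{-\varepsilon x_1}}{\varepsilon},\dots,
         \frac{1-e^{-\varepsilon x_n}}{\varepsilon}\Bigr)
  =\varepsilon^h\sum_\alpha a_\alpha e^{-\varepsilon\alpha\cdot x}.
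\]
If $q$ is a polynomial that is nonnegative on $[0,\infty)^n$, termwise
differentiation gives
\[
  q(-\partial)f_\varepsilon(x)
  =\varepsilon^h\sum_\alpha a_\alpha\,q(\varepsilon\alpha)\,
     e^{-\varepsilon\alpha\cdot x}\ \ge\ 0 .
\]
The function $(1-e^{-\varepsilon s})/\varepsilon$ is entire in
$(\varepsilon,s)$ and equals $s$ at $\varepsilon=0$. So $f_\varepsilon\to f$
with all derivatives as $\varepsilon\downarrow0$, and $q(-\partial)f\ge0$. Now
take $q$ to be a monomial or a square.
\end{proof}

\begin{corollary}\label{cor.cone}
A real-analytic homogeneous function that is completely monotone on a cone $C$
is square-positive at some point of $C$.
\end{corollary}

\begin{proof}
Choose a basis consisting of vectors of $C$. In these coordinates $C$ contains
$(0,\infty)^n$, and Lemma~\ref{lem.taylor} applies.
\end{proof}

\begin{lemma}\label{lem.variance}
Let $f>0$ be smooth and homogeneous of degree $-h$ on a cone. If $f$ is
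square-positive at some point $v$, then $h\ge0$.
\end{lemma}

\begin{proof}
Since $f(v+tv)=(1+t)^{-h}f(v)$, the operator $L=D_v+h$ satisfies
\[
  (L^2f)(v)=\bigl[h(h+1)-2h^2+h^2\bigr]f(v)=hf(v).\qedhere
\]
\end{proof}

\section{The bordering construction}\label{sec.border}

Let $A$ be a positive-definite real symmetric $k\times k$ matrix, and let
$b\in\R^k$ and $a,t\in\R$. Completing the square gives
\begin{equation}\label{eq.gauss}
  (\det A)^{-1/2}\,e^{-t^2(a-b^\T A^{-1}b)}
  =\pi^{-k/2}\int_{\R^k}e^{-(u^\T Au+2t\,b^\T u+at^2)}\,du .
\end{equation}
We allow $k=0$, with $\det A=1$.

Now let $A(x)=\sum_{i=1}^nx_iA_i$, where the $A_i$ are real symmetric
$k\times k$ matrices, and suppose that $A(x)$ is positive-definite for all $x$
in a cone $C\subseteq\R^n$. Define
\[
  \widehat C=\{(x,b,a)\in C\times\R^k\times\R:\ a>b^\T A(x)^{-1}b\}.
\]
The inequality says that the bordered matrix
$\bigl(\begin{smallmatrix}A(x)&b\\ b^\T&a\end{smallmatrix}\bigr)$ is
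positive-definite, so $\widehat C$ is a cone. On it we put
\[
  H_\beta(x,b,a)=(\det A(x))^{-1/2}\,\bigl(a-b^\T A(x)^{-1}b\bigr)^{-\beta}.
\]

\begin{proposition}\label{prop.border}
Let $\beta>0$, let $g$ be smooth on $C$, and let $F=g(x)H_\beta(x,b,a)$.
\begin{itemize}
\item[(a)] If $g$ is a Laplace transform on $C$, then $F$ is a Laplace
transform on $\widehat C$.
\item[(b)] If $F$ is square-positive at $(x,b,a)\in\widehat C$, then $g$ is
square-positive at $x$.
\end{itemize}
\end{proposition}

\begin{proof}
Multiply \eqref{eq.gauss} by $2t^{2\beta-1}/\Gamma(\beta)$ and integrate over
$t>0$. This gives
\begin{equation}\label{eq.H}
  H_\beta=\frac{2\pi^{-k/2}}{\Gamma(\beta)}\int_0^\infty\!\!\int_{\R^k}
     e^{-(u^\T A(x)u+2t\,b^\T u+at^2)}\,t^{2\beta-1}\,du\,dt .
\end{equation}
The expression in parentheses is a linear form in $(x,b,a)$, nonnegative on
$\widehat C$. So $H_\beta$ is a Laplace transform on $\widehat C$, and (a)
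follows.

For (b), let $\partial_b$ be the column of derivatives with respect to
$b_1,\dots,b_k$, and set
\[
  \Box_i=\partial_a\partial_{x_i}-\tfrac14\,\partial_b^\T A_i\,\partial_b
  \qquad(1\le i\le n).
\]
This operator multiplies the integrand of \eqref{eq.H} by
$t^2u^\T A_iu-\frac14(2tu)^\T A_i(2tu)=0$. Hence $\Box_iH_\beta=0$. By the
product rule, for every smooth $\varphi(x)$ and every $j\ge0$,
\[
  \Box_i\bigl(\varphi\,\partial_a^jH_\beta\bigr)
     =(\partial_{x_i}\varphi)\,\partial_a^{j+1}H_\beta,
  \qquad
  \partial_a\bigl(\varphi\,\partial_a^jH_\beta\bigr)
     =\varphi\,\partial_a^{j+1}H_\beta .
\]
Given $L=\sum_{|\alpha|\le m}p_\alpha\partial_x^\alpha$ with $p_\alpha\in\R$,
put
$\widehat L=\sum_{|\alpha|\le m}p_\alpha\,\partial_a^{\,m-|\alpha|}\,
\Box_1^{\alpha_1}\cdots\Box_n^{\alpha_n}$.
Then $\widehat L$ has constant real coefficients, and it takes
$\varphi\,\partial_a^jH_\beta$ to $(L\varphi)\,\partial_a^{j+m}H_\beta$.
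Applying it twice, we get
\begin{equation}\label{eq.key}
  \widehat L^{\,2}F=(L^2g)\;\partial_a^{2m}H_\beta .
\end{equation}
The last factor equals
$\beta(\beta+1)\cdots(\beta+2m-1)\,(a-b^\T A(x)^{-1}b)^{-2m}H_\beta$, which is
strictly positive. This proves (b).
\end{proof}

The basic example is the generic real symmetric matrix. Write $\det_r$ for the
determinant on symmetric $r\times r$ matrices, where $r\ge2$. Let $C$ be the
cone of positive-definite matrices $x$ of size $r-1$, and take $A(x)=x$. Then
$\widehat C$ is the cone of positive-definite matrices of size $r$. Schur's
formula
$\det\bigl(\begin{smallmatrix}x&b\\ b^\T&a\end{smallmatrix}\bigr)
=(\det x)(a-b^\T x^{-1}b)$ gives
\begin{equation}\label{eq.real}
  {\det}_r^{-\beta}={\det}_{r-1}^{-(\beta-1/2)}\;H_\beta .
\end{equation}

\medskip\noindent
{\bf Remark.} In this example the operators $\Box_i$ have a simple meaning. On
the Laplace side, multiplication by $H_\beta$ takes a matrix $Y$ of size $r-1$
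to $\bigl(\begin{smallmatrix}Y+uu^\T&tu\\ tu^\T&t^2\end{smallmatrix}\bigr)$.
One recovers $Y$ as the Schur complement of the corner entry, and the $\Box_i$
correspond to the entries of this complement with the denominator cleared.

\section{Determinants}\label{sec.det}

\subsection{Algebraic preliminaries}

We need the analogue of \eqref{eq.real} for a simple Euclidean Jordan algebra
$V$ of rank $r\ge2$. There are linear coordinates
$(x,b,a)\in V'\times\R^{d(r-1)}\times\R$ on $V$, where $V'$ is such an algebra
of rank $r-1$ with the same $d$.\footnote{In rank $1$ the algebra is $\R$, the
value of $d$ plays no role, and $W_1=[0,\infty)$.} Write $\Delta'$ and
$\Omega'$ for its determinant and positive cone. There is also a real symmetric
matrix $A(x)$, linear in $x$ and positive-definite on $\Omega'$, such that
$\Omega\subseteq\widehat{\Omega'}$ and
\begin{equation}\label{eq.schur}
  \det A(x)=\Delta'(x)^d,\qquad
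  \Delta(x,b,a)=\Delta'(x)\bigl(a-b^\T A(x)^{-1}b\bigr)\qquad(x\in\Omega').
\end{equation}
For matrices over $\mathbb F=\R,\C,\HH$, these coordinates are the usual
blocks, and $A(x)$ is $x$ regarded as a real-linear map of $\mathbb F^{r-1}$.

Here is the verification in general. It uses the spectral and Peirce
decompositions \cite[Chapters~III and IV]{FK}. Fix a primitive idempotent
$e_r$. Multiplication by $e_r$ has eigenspaces $V'$, $U$ and $\R e_r$, with
eigenvalues $0$, $\frac12$ and $1$. Give $U$ the inner product
$\frac12\tr(bb')$, and let $A(x)b=2xb$ for $x\in V'$, $b\in U$. If
$x=\sum_{j<r}\lambda_je_j$ is a spectral decomposition in $V'$, then $U$ is the
orthogonal sum of the $d$-dimensional Peirce spaces $V_{jr}$, and $A(x)$ acts
on $V_{jr}$ as the scalar $\lambda_j$. So $\det A(x)=\Delta'(x)^d$, and for
$x\in\Omega'$ the operator $A(x)$ is positive-definite with inverse
$A(x^{-1})$.

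Schur's determinant formula for Jordan algebras \cite{GS} states that, for $x$
invertible in $V'$,
\[
  \Delta(x+b+ae_r)=\Delta'(x)(a-\sigma),
  \qquad\text{where}\quad \sigma e_r=2b(bx^{-1})-b^2x^{-1}.
\]
Taking traces and using the associativity of the trace form, we find
$\sigma=\tr(b(bx^{-1}))=b^\T A(x^{-1})b$. This gives \eqref{eq.schur}. Lastly,
if $z=x+b+ae_r\in\Omega$, then $\lambda_j=\tr(ze_j)>0$, so $x\in\Omega'$; and
then $\Delta(z)>0$ gives $z\in\widehat{\Omega'}$.

\subsection{Proof of Theorem~\ref{thm.det} and Corollary~\ref{cor.det}}

\begin{proof}[Proof of Theorem~\ref{thm.det}]
By Corollary~\ref{cor.cone}, it is enough to prove two assertions:
\begin{itemize}
\item[(i)] If $\beta\in W_r$, then $\Delta^{-\beta}$ is a Laplace transform on
$\Omega$.
\item[(ii)] If $\Delta^{-\beta}$ is square-positive at some point of $\Omega$,
then $\beta\in W_r$.
\end{itemize}
The case $\beta=0$ is trivial, and Lemma~\ref{lem.variance} deals with
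$\beta<0$. For $\beta>0$ we use induction on $r$, the case $r=1$ being the
gamma integral. If $r\ge2$, then \eqref{eq.schur} gives
\[
  \Delta^{-\beta}=(\Delta')^{-(\beta-d/2)}\,H_\beta .
\]
Moreover, a positive $\beta$ lies in $W_r$ exactly when
$\beta-d/2\in W_{r-1}$. So (i) and (ii) follow from the induction hypothesis by
parts (a) and (b), respectively, of Proposition~\ref{prop.border}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.det}]
If all $x_i>0$, a null vector of $\sum x_iB_i$ is a null vector of every $B_i$,
and hence is zero. So the linear map $x\mapsto\sum x_iB_i$ takes $(0,\infty)^n$
into $\Omega$, and we may apply (i).
\end{proof}

\section{Quadratic forms}\label{sec.quad}

\begin{proof}[Proof of Theorem~\ref{thm.quad}]
Clearly $n_+\ge1$. Corollary~\ref{cor.cone} and Lemma~\ref{lem.variance}
exclude $\beta<0$, so let $\beta>0$.

Suppose that $n_+\ge2$. For each $x\in C$ there is a vector $v$, orthogonal to
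$x$ with respect to $Q$, such that $Q(v)>0$. Then $Q(x+tv)=Q(x)+t^2Q(v)$, so
$(D_v^2Q^{-\beta})(x)<0$. By Corollary~\ref{cor.cone}, $Q^{-\beta}$ is not
completely monotone.

If $n_+=1$ and $n_-=0$, then $Q=\ell^2$ for a linear form $\ell$ that is
positive on $C$, and $\ell^{-2\beta}$ is a Laplace transform.

There remains the case $n_+=1$, $n_-=k+1$ with $k\ge0$. Choose coordinates
$(x,b,a)\in\R^{1+n_0}\times\R^k\times\R$ in which $Q=x_1a-b^\T b$. As $x_1$
does not vanish on $C$, we may assume that it is positive there. Take
$A(x)=x_1I_k$ on the half-space $C_0=\{x_1>0\}$. Then
$C\subseteq\widehat{C_0}$ and
\[
  Q^{-\beta}=x_1^{-(\beta-k/2)}\,H_\beta .
\]
If $\beta\ge k/2$, this is a Laplace transform by
Proposition~\ref{prop.border}(a). Conversely, if it is completely monotone on
$C$, then $\beta\ge k/2$ by Corollary~\ref{cor.cone},
Proposition~\ref{prop.border}(b) and Lemma~\ref{lem.variance}.
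\end{proof}

\section{Application to graphs}\label{sec.graphs}

For an edge $e$ of a connected graph $G$, let $w$ denote the variables other
than $x_e$, and write
\begin{equation}\label{eq.delcon}
  T_G(w,x_e)=P(w)+x_eR(w).
\end{equation}
Then $P=T_{G\setminus e}$ unless $e$ is a bridge, and $R=T_{G/e}$ unless $e$ is
a loop.

\subsection{Proof of Theorem~\ref{thm.graphs}(a)}

Fix $\beta\ge1/2$. We show by induction that $T_G^{-\beta}$ is a Laplace
transform on $(0,\infty)^E$. For a single vertex, $T_G=1$. Adding a loop does
not change $T_G$, adding a pendant edge multiplies it by a new variable, and
doubling $e$ replaces $x_e$ by a sum of two variables. Each of these operations
preserves the property.

Let $G'$ arise by subdividing $e$ into edges with variables $y$ and $z$. A
spanning tree of $G'$ contains one or both of them, so
\[
  T_{G'}=(y+z)P+yzR=(y+z)\,T_G\Bigl(w,\frac{yz}{y+z}\Bigr).
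\]
By hypothesis we can write
$T_G(w,x_e)^{-\beta}=\int e^{-\ell(w)-t^2x_e}\,d\mu(\ell,t)$, where $\mu$ is
positive and the forms $\ell$ have nonnegative coefficients. Apply
\eqref{eq.gauss} with $k=1$, $A=y+z$ and $a=b=z$, so that $a-b^2/A=yz/(y+z)$.
We obtain
\[
  T_{G'}^{-\beta}=(y+z)^{-(\beta-1/2)}\cdot
  \frac1{\sqrt\pi}\int\!\!\int_\R
     e^{-\ell(w)-u^2y-(u+t)^2z}\,du\,d\mu(\ell,t),
\]
which is a product of two Laplace transforms. \qed

\subsection{Proof of Theorem~\ref{thm.graphs}(b)}

Fix $\beta\in(0,1)\setminus\{\frac12\}$. We first show that $T_{K_4}^{-\beta}$
is not completely monotone. Label the vertices $0,1,2,3$. By the matrix-tree
theorem,
\[
  T_{K_4}=\det\begin{pmatrix}
   x_{01}+x_{12}+x_{13}&-x_{12}&-x_{13}\\
   -x_{12}&x_{02}+x_{12}+x_{23}&-x_{23}\\
   -x_{13}&-x_{23}&x_{03}+x_{13}+x_{23}
  \end{pmatrix}.
\]
The six edge variables are linear coordinates on the symmetric $3\times3$
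matrices, and the matrix is positive-definite when they are positive. If
$T_{K_4}^{-\beta}$ were completely monotone, then by Lemma~\ref{lem.taylor} the
function ${\det}_3^{-\beta}$ would be square-positive at a positive-definite
matrix. By \eqref{eq.real} and Proposition~\ref{prop.border}(b), the same would
hold for ${\det}_2^{-(\beta-1/2)}$. Lemma~\ref{lem.variance} then gives
$\beta\ge1/2$, and hence $\beta>1/2$. We may therefore descend once more, to
${\det}_1^{-(\beta-1)}$. Now Lemma~\ref{lem.variance} gives $\beta\ge1$, a
contradiction.

Let $G$ satisfy the hypothesis of (b) for this $\beta$. By
Lemma~\ref{lem.taylor}, $T_G^{-\beta}$ is completely monotone. Setting
$x_e=\varepsilon$ or $x_e=1/\varepsilon$ in \eqref{eq.delcon}, we see that
$(P+\varepsilon R)^{-\beta}$ and $(\varepsilon P+R)^{-\beta}$ are completely
monotone in $w$. As $\varepsilon\downarrow0$, the first converges with all
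derivatives to $T_{G\setminus e}^{-\beta}$ if $e$ is not a bridge, and the
second to $T_{G/e}^{-\beta}$ if $e$ is not a loop. So such deletions and
contractions preserve complete monotonicity. If $G$ had a $K_4$ minor, they
would lead to $K_4$: enlarge the four branch sets until they partition the
vertices, contract a spanning tree of each, and delete loops and repeated
edges. Hence $G$ has no $K_4$ minor.

Finally, Dirac's theorem \cite{Dirac} states that a simple graph of minimum
degree at least $3$ has a $K_4$ minor. So $G$, unless it has no edges, contains
a loop, two parallel edges, or a vertex of degree $1$ or $2$. It therefore
arises from a smaller connected minor by one of the four defining operations.
By induction, $G$ is series-parallel. \qed

\end{document}
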